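\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\AS}{AS}

\begin{document}

\title{Abelian-Square-Rich Words by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian square is a word whose second half is a rearrangement of its first
half. An infinite word is \emph{uniformly abelian-square-rich} if each of its
factors of length $n$ contains $\Omega(n^2)$ distinct abelian squares. Fici,
Mignosi and Shallit proved that a Sturmian word has this property exactly when
it has bounded exponent, or equivalently when its angle has bounded partial
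quotients. Their proof uses discrepancy estimates and linear recurrence. We
replace both by the pigeonhole principle and one double count, which show that
every balanced $k$-power-free binary word of length $n\geq 4$ contains at least
$n^2/(512k)$ distinct abelian squares. The same count applies to the Thue-Morse
word. We also show that every Sturmian word is abelian-square-rich on average,
which settles a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

How many different repetitions fit in a word of length $n$? For
\emph{squares}, such as {\tt murmur}, the answer is linear: Fraenkel and
Simpson \cite{FS98} obtained the bound $2n$, and Brlek and Li \cite{BL22}
lowered it to $n$. In an \emph{abelian square}, such as {\tt teammate}, the two
halves need only agree up to the order of their letters. Abelian squares go
back to a question of Erd\H{o}s \cite{Er61}, and a word of length $n$ may
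contain quadratically many different ones \cite{KRRW16}. We refer to
\cite{FP23,Si18} for surveys.

Fici, Mignosi and Shallit \cite{FMS17}, extending \cite{FM15}, studied the
infinite words whose factors reach this quadratic order, either on average
(\emph{abelian-square-rich} words) or without exception (\emph{uniformly
abelian-square-rich} words). Their main theorem says that a Sturmian word of
angle $\alpha$ is uniformly abelian-square-rich precisely when it has bounded
exponent, and precisely when $\alpha$ has bounded partial quotients.

Their proof, the only one we know of, first counts abelian squares in the whole
infinite word. It expresses their number through the points $\{i\alpha\}$ on
the circle, passes to the angle $\alpha/2$, and applies a discrepancy bound
from \cite{KN74}, using the fact that $\alpha/2$ also has bounded partial
quotients. The count is then transferred to individual factors by linear
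recurrence \cite{Ca99}. The exponent is brought in through a theorem of Mignosi
\cite{Mi89}.

We work instead inside a single factor. Color each position by the parities of
the numbers of $a$'s and $b$'s that precede it. A quarter of the positions
share a color, and any two of these enclose an abelian square. The lengths of
these occurrences add up to $\Omega(n^3)$. On the other hand, in the absence of
$k$-powers, the occurrences of any one word have total length at most $kn$. So
there are $\Omega(n^2/k)$ distinct abelian squares. This argument
(Lemma~\ref{lem:count} and Theorem~\ref{thm:bal}) uses no number theory and no
recurrence. Partial quotients are needed only to restate the hypothesis of
bounded exponent, and we include a direct proof of that restatement.

Two easy observations are taken from \cite{FMS17} and proved again here: a
balanced word with even letter counts is an abelian square, and a high power
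contains few abelian squares. Coloring prefixes by their letter counts modulo
an integer is a familiar device; a coloring of this kind is used in
\cite{RSZ11} to prove that abelian powers exist. It is also standard that close
occurrences of a word force a high power. What we add is the count, weighted by
length, that combines these facts.

The same count gives a short proof that the Thue-Morse word is uniformly
abelian-square-rich, another result of \cite{FM15,FMS17}. (We do not revisit
the exact enumeration for this word given in \cite{FMS17}.) Finally, in a
subsection that the main proof does not need, we show that all Sturmian words
are abelian-square-rich. The case of unbounded partial quotients was left open
in \cite{FMS17}.

\section{Notation and Background}

Letters of a word $w=w_0w_1\cdots$ are indexed from $0$, and $w[i..j)$ stands
for the factor $w_i\cdots w_{j-1}$. We think of a \emph{position} as a place
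where the word can be cut, so a word of length $n$ has the $n+1$ positions
$0,1,\ldots,n$. We write $|w|$ for the length of a finite word $w$, and $|w|_a$
for the number of its letters equal to $a$.

An \emph{abelian square} is a nonempty word $xy$ such that $|x|_a=|y|_a$ for
every letter $a$. We write $\AS(v)$ for the number of distinct factors of $v$
that are abelian squares.

For an integer $k\geq2$, a \emph{$k$-power} is a word $u^k$ with $u$ nonempty.
A word having no such factor is \emph{$k$-power-free}, and it has \emph{bounded
exponent} if this is so for some $k$. An integer $d\geq1$ is a \emph{period} of
$w$ if $w_i=w_{i+d}$ whenever both letters exist. A word with period $d$ and
length at least $kd$ begins with a $k$-power.

\section{Abelian-Square-Rich Words}

\begin{definition}[\cite{FM15,FMS17}]
An infinite word is \emph{uniformly abelian-square-rich} if there is a constant
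$C>0$ such that, for all sufficiently large $n$, each of its factors $v$ of
length $n$ satisfies $\AS(v)\geq Cn^2$. It is \emph{abelian-square-rich} if
such a bound holds for the average of $\AS(v)$ over its distinct factors of
length $n$.
\end{definition}

Some small lengths have to be excluded, as is done explicitly in \cite{FM15},
because a single letter contains no abelian square. Every binary word of length
$4$ contains a square, so for binary words ``sufficiently large'' may be
replaced by ``$n\geq4$'' after decreasing $C$.

The following lemma passes from occurrences to distinct factors.

\begin{lemma}\label{lem:count}
Let $v$ be a $k$-power-free word of length $n$. Suppose that $v$ has $r\geq2$
positions $t_1<\cdots<t_r$ such that $v[t_i..t_j)$ is an abelian square for all
$i<j$. Then $\AS(v)\geq r^3/(8kn)$.
\end{lemma}

\begin{proof}
Let $z$ be a nonempty factor of $v$, occurring $N$ times. Two occurrences
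starting $d$ positions apart span a factor with period $d$ and length $|z|+d$,
so $d>|z|/k$. Hence $n\geq (N-1)|z|/k+|z|\geq N|z|/k$. That is, the occurrences
of $z$ have total length $N|z|\leq kn$. Summing over the distinct abelian
squares $z$ of $v$, we get
\[
kn\cdot\AS(v)\;\geq\;\sum_{i<j}(t_j-t_i)\;\geq\;\sum_{i<j}(j-i)
\;=\;\frac{r^3-r}{6}\;\geq\;\frac{r^3}{8}.\qedhere
\]
\end{proof}

A bound on the exponent is also necessary.

\begin{proposition}[\cite{FMS17}]\label{prop:nec}
Every uniformly abelian-square-rich word has bounded exponent.
\end{proposition}

\begin{proof}
Each nonempty factor of a $k$-power $v=u^k$ has an occurrence starting in the
first copy of $u$. So $\AS(v)\leq|u|\,|v|=|v|^2/k$, which contradicts
$\AS(v)\geq C|v|^2$ for large $k$.
\end{proof}

\section{The Thue-Morse Word}

As a first application, consider the fixed point ${\bf t}=01101001\cdots$ of
the substitution $0\mapsto01$, $1\mapsto10$. By a classical theorem of Thue,
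$\bf t$ is $3$-power-free \cite[Chapter~2]{Lo83}.

\begin{proposition}
Every factor $v$ of $\bf t$ of length $n\geq7$ satisfies $\AS(v)\geq n^2/3000$.
Hence $\bf t$ is uniformly abelian-square-rich.
\end{proposition}

\begin{proof}
For $i<j$, each half of ${\bf t}[4i..4j)$ consists of $j-i$ blocks $01$ or
$10$, so this factor is an abelian square. Among the $n+1$ positions spanned by
an occurrence of $v$, at least $r=\lfloor(n+1)/4\rfloor\geq2$ are multiples of
$4$. Since $n\leq4r+2\leq5r$, Lemma~\ref{lem:count} with $k=3$ gives the bound.
\end{proof}

\section{Sturmian Words}

From now on the alphabet is $\{a,b\}$. A word is \emph{balanced} if the numbers
of $a$'s in any two of its factors of equal length differ by at most $1$. The
\emph{color} of position $i$ in a word $w$ is the pair
\[
\bigl(\,|w[0..i)|_a \bmod 2,\ \ |w[0..i)|_b \bmod 2\,\bigr).
\]

\begin{lemma}[cf.~\cite{FMS17}]\label{lem:color}
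If two positions $i<j$ of a balanced word $w$ have the same color, then
$w[i..j)$ is an abelian square.
\end{lemma}

\begin{proof}
This factor has even length and an even number of $a$'s. The numbers of $a$'s
in its two halves have an even sum and differ by at most $1$, so they are
equal.
\end{proof}

\begin{theorem}\label{thm:bal}
Every balanced $k$-power-free word $v$ of length $n\geq4$ satisfies
\[
\AS(v)\geq\frac{n^2}{512\,k}.
\]
\end{theorem}

\begin{proof}
There are $n+1$ positions and four colors, so some $r>n/4\geq1$ positions share
a color. By Lemmas~\ref{lem:color} and~\ref{lem:count}, we have
$\AS(v)\geq(n/4)^3/(8kn)$.
\end{proof}

Let $\alpha\in(0,1)$ be irrational. An infinite word $s$ is \emph{Sturmian of
angle $\alpha$} if, for some real $\rho$, one has
$|s[0..i)|_a=\lfloor i\alpha+\rho\rfloor-\lfloor\rho\rfloor$ for all $i$, or
else the same identity with ceilings for all $i$. These are the codings of the
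rotation by $\alpha$; see \cite[Chapter~2]{Lo02}. Subtracting the identities
for two prefixes gives
\begin{equation}\label{eq:st}
\bigl|\,|z|_a-\alpha|z|\,\bigr|<1\qquad\text{for every factor $z$ of $s$.}
\end{equation}
Thus $|z|_a$ is $\lfloor\alpha|z|\rfloor$ or $\lceil\alpha|z|\rceil$, and $s$
is balanced.

Theorem~\ref{thm:bal} and Proposition~\ref{prop:nec} therefore already
characterize the uniformly abelian-square-rich Sturmian words as those of
bounded exponent. The translation into a condition on $\alpha$ is Mignosi's
theorem (see \cite{Va00,Pe15} for other proofs and sharper forms). To keep the
paper self-contained, we derive it from \eqref{eq:st}. We use only the textbook
fact \cite[Theorem~23]{Kh64} that the continued fraction of an irrational
$\alpha$ has bounded partial quotients if and only if
\[
c(\alpha):=\inf\{\,q\,|q\alpha-p| \;:\; p,q\in\mathbb Z,\ q\geq1\,\}>0.
\]

\begin{proposition}[\cite{Mi89}]\label{prop:mig}
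A Sturmian word $s$ of angle $\alpha$ has bounded exponent if and only if
$c(\alpha)>0$.
\end{proposition}

\begin{proof}
Suppose that $s$ is $k$-power-free. Given $q\geq1$, let $p$ be the integer
nearest to $q\alpha$, and put $e_i=|s[i..i+q)|_a-p$. By \eqref{eq:st}, the
$e_i$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Since $e_i=e_{i+1}$ means
$s_i=s_{i+q}$, a run of $kq$ zeros among them would give a $k$-power. Hence,
for every $N\geq1$,
\[
N\leq\Bigl|\sum_{i=0}^{Nkq-1}e_i\Bigr|
=\Bigl|\sum_{i=0}^{q-1}\bigl(|s[i..i+Nkq)|_a-Nkp\bigr)\Bigr|
\leq q\bigl(Nk\,|q\alpha-p|+1\bigr),
\]
where we grouped the indices modulo $q$ and then used \eqref{eq:st}. Letting
$N\to\infty$ gives $q|q\alpha-p|\geq1/k$. So $c(\alpha)\geq1/k$.

Now suppose that $s$ contains a $k$-power $u^k$ with $k\geq3$, and write
$|u|_a/|u|=p/q$ in lowest terms. Exchanging the letters and replacing $\alpha$
by $1-\alpha$ preserves \eqref{eq:st} and $c(\alpha)$, so we may assume that
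$\alpha>p/q$. Choose $\ell$ with $(k-2)q<\ell\leq(k-1)q$ and
$\ell p\equiv-1\pmod q$. The factors of length $\ell$ starting at positions
$0,\ldots,|u|-1$ of $u^k$ contain $\ell p/q$ letters $a$ on average. So one of
them, say $z$, satisfies
\[
\ell\alpha-1<|z|_a\leq\Bigl\lfloor\frac{\ell p}{q}\Bigr\rfloor
=\frac{\ell p+1}{q}-1.
\]
Thus $c(\alpha)\leq q(q\alpha-p)<q/\ell<1/(k-2)$. If $s$ contains $k$-powers
for every $k$, then $c(\alpha)=0$.
\end{proof}

We have obtained the theorem of Fici, Mignosi and Shallit.

\begin{corollary}\label{cor:main}
For a Sturmian word $s$ of angle $\alpha$, the following are equivalent:
\begin{enumerate}
\item $s$ is uniformly abelian-square-rich;
\item $s$ has bounded exponent;
\item $\alpha$ has bounded partial quotients.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:nec} shows that (1) implies (2). Theorem~\ref{thm:bal},
applied to the factors of $s$, shows that (2) implies (1).
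Proposition~\ref{prop:mig} shows that (2) and (3) are equivalent.
\end{proof}

In particular, such a word has $\Omega(n^2)$ distinct abelian-square factors of
length at most $n$. This is the estimate that \cite{FMS17} derives from the
discrepancy bound.

\subsection{Richness on average for arbitrary angles}

The coloring also gives information when the exponent is unbounded. Here we use
two more classical properties of a Sturmian word $s$ \cite[Chapter~2]{Lo02}. It
has exactly $n+1$ factors of each length $n$, and it is \emph{uniformly
recurrent}: each factor occurs in all sufficiently long factors.

The next lemma is a weak form of a result of Cassaigne \cite{Ca98}. Its proof
is the usual description of the Rauzy graphs of $s$ \cite{AR91}.

\begin{lemma}\label{lem:group}
Let $s$ be Sturmian and $m\geq1$. There is a position $t$ such that the factors
of length $2m$ starting at $t,t+1,\ldots,t+m$ are pairwise distinct.
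\end{lemma}

\begin{proof}
Put $x_i=s[i..i+2m)$. Of the $2m+1$ factors of length $2m$, exactly one, say
$x$, can be followed by both letters. So $x_i$ determines $x_{i+1}$ unless
$x_i=x$. Cut the sequence $(x_i)$ just before each of the infinitely many terms
equal to $x$, and discard what precedes the first cut. Each resulting block is
determined by the letter that follows $x$, so there are at most two different
blocks. No term is repeated within a block, since otherwise the sequence would
cycle without ever returning to $x$. By recurrence, the blocks together contain
all $2m+1$ factors, so one of them has at least $m+1$ terms.
\end{proof}

\begin{theorem}\label{thm:avg}
Every Sturmian word $s$ is abelian-square-rich.
\end{theorem}

\begin{proof}
Being balanced, $s$ avoids $aa$ or $bb$; by symmetry, say $bb$. Then $aba$
occurs in $s$, and hence in every factor of some fixed length $g$. The four
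positions spanned by an occurrence of $aba$ have four different colors, so
every color appears among any $g+1$ consecutive positions of $s$.

Let $n\geq4g$ and $m=\lfloor n/4\rfloor$, and take $t$ from
Lemma~\ref{lem:group}. Among the positions $t+3m,\ldots,t+4m$, every color
appears at least
\[
h=\Bigl\lfloor\frac{m+1}{g+1}\Bigr\rfloor\geq\frac{m+1}{2(g+1)}
\]
times. By Lemma~\ref{lem:color}, for each $0\leq j\leq m$ there are $h$ abelian
squares that start at $t+j$ and end at one of these positions. All have length
at least $2m$, so those with different $j$ are distinct by the choice of $t$.

For the same reason, the factors $v_i=s[t+i..t+i+n)$ with $0\leq i\leq m$ are
distinct. Moreover, $v_i$ contains all the above abelian squares with
$j\geq i$. Since $n+1\leq4(m+1)$, the average of $\AS$ over the factors of
length $n$ is at least
\[
\frac{1}{n+1}\sum_{i=0}^{m}(m+1-i)\,h\;\geq\;\frac{(m+2)\,h}{8}
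\;\geq\;\frac{n^2}{256\,(g+1)}.\qedhere
\]
\end{proof}

\section{Conclusions}

The uniform richness of Sturmian words of bounded exponent comes from a
property of finite words: balance produces many occurrences of abelian squares,
and power-freeness prevents too many of them from being the same word. The
constant obtained in this way is explicit and of order $1/k$, the same order as
the upper bound for $k$-powers in the proof of Proposition~\ref{prop:nec}.

By Corollary~\ref{cor:main} and Theorem~\ref{thm:avg}, the two notions of
richness are separated by any Sturmian word whose angle has unbounded partial
quotients. This supplies the uniformly recurrent example asked for at the end
of Section~3 of \cite{FMS17}.

\end{document}
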